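# Classification and Existence of Solutions with Polynomial Energy Growth for Toda Systems on Punctured Riemann Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the solutions with polynomial energy growth to the Toda system of any complex simple Lie algebra $\mathfrak g$ on any Riemann surface of genus $g$ with $k\ge1$ punctures. They correspond to meromorphic opers with unitary monodromy. At each puncture the energies of the components are either all finite or all asymptotic to explicit multiples of one rational power of the radius. We then prove that, in every conformal class, every unitary monodromy is realized by a solution with growth exponents at most $12(2g+k-1)\dim\mathfrak g$. The linear dependence on the genus is optimal. On $\mathbb C^*$ we address a question of G. Zhao by showing that unitarity restricts only the constant terms of the Laurent polynomial coefficients.

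## 1 Introduction

Let $\mathfrak g$ be a complex simple Lie algebra of rank $n$ with Cartan matrix $(a_{ij})$. Its Toda system is
$$
(u_i)_{z\bar z}+\sum_{j=1}^n a_{ij}e^{u_j}=0,\qquad i=1,\dots,n. \tag{1}
$$
On a Riemann surface, the unknowns are the smooth conformal metrics $e^{u_i}|dz|^2$. The algebra $\mathfrak{sl}_{n+1}$ gives the $\mathrm{SU}(n+1)$ Toda system, and $n=1$ gives the Liouville equation.

For $\mathrm{SU}(n+1)$, the finite energy solutions were classified by Jost and Wang [13] on $\mathbb C$, and by Lin, Wei and Ye [17] and Mu [18] on $\mathbb C^*$. For general $\mathfrak g$, Li, Mu, Nie, Shi, Wei and Xu [16] recently proved that finite energy of one component near a puncture makes every component conical there.

Less is known for infinite energy. Eremenko [6] identified the $\mathrm{SU}(n+1)$ solutions on $\mathbb C$ with polynomial energy growth with linear differential equations with polynomial coefficients, and he computed their order of growth. Zhao [20] showed that such a solution on $\mathbb C^*$ gives an equation
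$$
y^{(n+1)}+\sum_{l=0}^{n-1}Z_{l+1}y^{(l)}=0 \tag{2}
$$
with Laurent polynomial coefficients. Zhao asked whether further conditions are needed to make the monodromy of (2) unitary.

We study classification and existence for every $\mathfrak g$ on $X=\overline X\setminus S$. Here $\overline X$ is a compact Riemann surface of genus $g$, and $S$ has $k\ge1$ points. The group $\pi_1(X)$ is free of rank $\kappa=2g+k-1$. Near $p\in S$ choose a coordinate $z$, defined for $|z|\ge1$, with $z(p)=\infty$, and put
$$
E_{p,i}(R)=\int_{1<|z|<R}e^{u_i}\,dx\,dy .
$$
A solution has *polynomial energy growth* if, for some $a$, we have $E_{p,1}(R)=O(R^a)$ at every $p$.

Let $G$ be the adjoint group of $\mathfrak g$ and $K$ a maximal compact subgroup. Let $2=d_1\le\dots\le d_n$ be the degrees of the basic invariant polynomials of $\mathfrak g$. As recalled in Section 2, each solution determines an *oper*, which is locally an equation
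$$
\Phi^{-1}\Phi_z=f+\sum_{j=1}^nW_j(z)\,p_j \tag{3}
$$
for a $G$-valued function $\Phi$. The elements $f,p_j\in\mathfrak g$ are fixed and the $W_j$ are holomorphic. For $\mathfrak{sl}_{n+1}$, equation (3) is equivalent to (2), and the $W$'s and $Z$'s are differential polynomials in each other.

Suppose that the $W_j$ are meromorphic at $p$. Let $\deg W_j$ be the highest power of $z$ in the expansion of $W_j$. The *slope* at $p$ is
$$
\rho_p=\max\Big\{0,\ \max_j\Big(1+\frac{\deg W_j}{d_j}\Big)\Big\}\ \in\ \mathcal E:=\bigcup_j\tfrac1{d_j}\mathbb Z_{\ge0}.
$$
Thus, in a coordinate vanishing at $p$, the pole of $W_j$ has order at most $d_j(\rho_p+1)$. If $\rho_p>0$, put
$$
\Lambda_p=f+\sum_j\Big(\lim_{z\to\infty}z^{d_j(1-\rho_p)}W_j\Big)p_j .
$$
Let $P_{p,i}$ be the perimeter of the convex hull of the eigenvalues of $\Lambda_p$ in the $i$-th fundamental representation. A segment has perimeter twice its length.

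**Theorem 1.** *Let $u$ solve (1) on $X$, and let $p\in S$.*

*(a) Suppose that $E_{p,i}(R)\le R^a$ for one index $i$, some $a$, and a sequence of radii $R\to\infty$. Then the oper of $u$ is meromorphic at $p$.*

*(b) Suppose that the oper is meromorphic at $p$. If $\rho_p=0$, all the $E_{p,i}$ are bounded. If $\rho_p>0$, then for every $i$ we have $P_{p,i}>0$ and*
$$
E_{p,i}(R)=\big(\tfrac12P_{p,i}+o(1)\big)R^{\rho_p}.
$$

*(c) The opers of the solutions with polynomial energy growth are exactly the opers that are meromorphic on $S$ and have monodromy conjugate into $K$. If $\Phi$ solves such an oper and has monodromy $\chi:\pi_1(X)\to K$, the solutions with this oper are parametrized bijectively by $e^y\Phi$, where $y$ runs over the Hermitian elements of $\mathfrak g$ fixed by $\operatorname{Ad}\chi$.*

We call $\rho_p$ the *growth exponent* of $u$ at $p$. On $\mathbb C^*$ we write (3) in the coordinate $w=\log z$. Meromorphy then means that the coefficients are Laurent polynomials in $z$.

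**Theorem 2.** *Let $Q_1,\dots,Q_n$ be arbitrary Laurent polynomials. For $c\in\mathbb C^n$ consider the oper on $\mathbb C^*$ with coefficients $c_j+Q_j(e^w)$.*

*For almost every $c$, it comes from no solution of (1). However, for every regular element $M\in K$, there are infinitely many $c$ for which its monodromy is conjugate to $M$. Each of them gives an $n$-parameter family of solutions. In particular, every pair $(\rho_0,\rho_\infty)\in\mathcal E^2$ occurs as the pair of growth exponents of a solution.*

Here *regular* means that the centralizer has dimension $n$. For $\mathrm{SU}(n+1)$ this says that the eigenvalues are distinct. Our main existence result allows every monodromy on every surface.

**Theorem 3.** *Let $\kappa\ge1$. Let $\chi:\pi_1(X)\to G$ be any homomorphism, and for each $p\in S$ choose $\rho_p\in\mathcal E$ with*
$$
\rho_p\ \ge\ 12\,\kappa\dim\mathfrak g .
$$
*Then there is an oper, holomorphic on $X$ and meromorphic on $S$, with monodromy $\chi$ and slopes $\rho_p$. If $\chi$ takes values in $K$, there is therefore a solution of (1) on $X$ with monodromy $\chi$ and growth exponents $\rho_p$.*

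*Conversely, let $g\ge2$. For almost every $\chi\in\operatorname{Hom}(\pi_1(X),K)$, every solution with polynomial energy growth and monodromy $\chi$ satisfies $\sum_p\rho_p\ge g-1$.*

**Remark.** Theorem 1 contains Zhao's result on (2). It also gives a gap: if $\liminf R^{-1/d_n}E_{p,i}(R)=0$ for one $i$, then all energies near $p$ are finite. The finite energy hypothesis in [16] can thus be weakened to this condition, and Theorem 2 shows that the exponent $1/d_n$ is optimal.

Regularity cannot be dropped from Theorem 2. For $n=1$ and $Q_1=z+1/z$ we get Mathieu's equation, whose monodromy is never scalar [12]. We do not claim that the constant in Theorem 3, or its dependence on $k$, is optimal.

**Remark.** Theorem 3 solves a Riemann–Hilbert problem on a fixed surface without apparent singularities. The classical treatment of scalar equations allows apparent singularities; see [2]. For $\mathrm{PSL}_2$, Gupta and Mj [10] determined the monodromies of irregular projective structures when the complex structure may vary. The closest result that we know on a fixed surface is abelian: Forstnerič and Ohsawa [7] construct nowhere vanishing $1$-forms of finite order with prescribed periods, without a bound on the order.

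Section 2 recalls the correspondence between solutions and opers and collects the analytic tools. Section 3 proves the three theorems.

## 2 Preliminaries

### 2.1 The Toda system of a simple Lie algebra

Write $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$. Choose Chevalley generators $e_i,f_i,h_i$ and simple roots $\alpha_i$ with $\alpha_i(h_j)=a_{ij}$. Let $*$ be the antilinear anti-involution with $e_i^*=f_i$ and $h_i^*=h_i$. An element $y$ is Hermitian if $y^*=y$, and $K$ has Lie algebra $\{y^*=-y\}$.

Define $v=\sum v_ih_i$ by $\alpha_i(v)=-u_i$. Then (1) becomes
$$
(v_i)_{z\bar z}=e^{u_i}. \tag{4}
$$

Give the $i$-th fundamental representation a Hermitian norm for which $*$ is the adjoint, and let $\xi_i$ be a unit highest weight vector. For $B\in G$, the length $|B\xi_i|$ and the operator norm $\|B\|_i$ are defined by lifting $B$ to the simply connected group. They do not depend on the lift.

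Put $f=\sum f_i$, and define $h_0\in\mathfrak h$ by $\alpha_i(h_0)=1$ for all $i$. There is a combination $e$ of the $e_i$, with nonzero coefficients, such that $[e,f]=2h_0$. These elements generate the *principal* subgroup $\mathrm{PSL}_2\subset G$, in which $e$ and $f$ are the matrix units $E_{12}$ and $E_{21}$.

The centralizer $\mathfrak g^e$ has a basis $p_1=e,p_2,\dots,p_n$ with $[h_0,p_j]=(d_j-1)p_j$, and $\sum(2d_j-1)=\dim\mathfrak g$. By Kostant [14], the affine space $f+\mathfrak g^e$ consists of regular elements and meets each regular adjoint orbit once and transversally. Its only nilpotent element is $f$.

### 2.2 Correspondence between solutions and opers

An oper on $X$ [3] is a collection of holomorphic equations (3), one in each chart. Under a change of coordinate $z=z(w)$ with $\lambda=z'(w)$, they are related by
$$
\widetilde W_j=\lambda^{d_j}W_j-\tfrac12\delta_{j1}\{z,w\},\qquad
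\widetilde\Phi=\Phi\,\lambda^{-h_0}\exp\Big(-\frac{\lambda'}{2\lambda}e\Big), \tag{5}
$$
where $\{z,w\}$ is the Schwarzian derivative. Hence two opers differ by holomorphic differentials of orders $d_1,\dots,d_n$.

We call a solution $\Phi$ of (3) a *frame*. Continuation along a loop multiplies it on the left by an element of $G$, and this defines the monodromy. The next proposition is classical; see [15] and [16, Section 3]. We include the proof because we need its formulas.

**Proposition 2.1.** *For every local frame, the formula $e^{v_i}=|\Phi\xi_i|^2$ defines a solution of (4). Every solution arises locally in this way. It determines the $W_j$, and it determines $\Phi$ up to left multiplication by $K$. Moreover,*
$$
\Phi=U\,e^{v/2}\,\nu,\qquad U\in K,\quad \nu\in\exp\mathfrak n_+, \tag{6}
$$
*where $\log\nu$ and the $W_j$ are universal polynomials in the derivatives $\partial_z^lv_i$, $l\ge1$. If $\partial_z^lv_i$ has weight $l$, then $W_j$ has weight $d_j$.*

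**Proof.** Put $\omega=\frac12v_z+\sum e^{u_i/2}f_i$. The integrability condition of
$$
U^{-1}dU=\omega\,dz-\omega^*d\bar z \tag{7}
$$
is (4). So a solution gives a $K$-valued $U$, unique up to a constant left factor. The function $\Psi=Ue^{v/2}$ satisfies $\Psi^{-1}\Psi_z=f+v_z$ and $\Psi^{-1}\Psi_{\bar z}\in\mathfrak n_+$.

By the Drinfeld–Sokolov normal form [5], there is a unique $\nu$ with values in $\exp\mathfrak n_+$ such that $\Phi=\Psi\nu$ satisfies an equation of the form (3). The same result gives the polynomial dependence and the weights.

Put $y=\Phi^{-1}\Phi_{\bar z}\in\mathfrak n_+$. Then
$$
y_z+\Big[f+\sum W_jp_j,\,y\Big]=\sum(W_j)_{\bar z}\,p_j .
$$
If $y\not\equiv0$, its lowest nonzero component $y_0$ in the grading by $\operatorname{ad}h_0$ satisfies $[f,y_0]\in\mathfrak g^e$. This is impossible, because $[f,\mathfrak g]\cap\mathfrak g^e=0$ and $\operatorname{ad}f$ is injective on $\mathfrak n_+$. So $\Phi$ and the $W_j$ are holomorphic.

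Conversely, let (6) be the Iwasawa decomposition of a frame. Holomorphy gives $U^{-1}U_{\bar z}\in-\frac12v_{\bar z}+\mathfrak n_+$, and hence $U^{-1}U_z\in\frac12v_z+\mathfrak n_-$. By (3), the $\mathfrak n_-$ component is $\sum e^{u_i/2}f_i$. Thus (7) holds. This proves (4) and the uniqueness statements. Q.E.D.

By (5), the metrics $e^{u_i}|dz|^2$ do not depend on the coordinate. A frame therefore gives a single-valued solution on $X$ exactly when its monodromy lies in $K$.

### 2.3 An estimate from Nevanlinna theory

The following is a local form of the lemma on the logarithmic derivative. Let $\mathbb D_r=\{|z|<r\}$.

**Lemma 2.2.** *Let $v$ solve (4) in $\mathbb D_3$, with $\sum_i\int_{\mathbb D_3}|v_i|\le M$ and $M\ge2$. Then, with $C$ depending only on $\mathfrak g$,*
$$
|W_j(0)|\le CM^{d_j},\qquad \int_{\mathbb D_1}\log\|\nu\|_i\le C\log M .
$$

**Proof.** Fix $i$ and write $v_i=\log|F|^2$, with $F=\Phi\xi_i$ holomorphic. Subharmonicity gives $v_i\le CM$ on $\mathbb D_{5/2}$. Also $v_i(z_0)\ge-M$ at some $z_0\in\mathbb D_1$. Choose an orthonormal basis in which all coordinates $F_a(z_0)$ have the same modulus.

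Apply the Poisson–Jensen formula to the nonnegative function $CM-\log|F_a|$ on $\mathbb D_{5/2}$. It is the sum of the Green functions of the zeros $\zeta\in\mathbb D_2$ of $F_a$ and of a function that is nonnegative and harmonic on $\mathbb D_2$. Evaluation at $z_0$ shows that there are $O(M)$ such zeros. It also shows, by Harnack's inequality, that each derivative of the harmonic part is $O(M)$ on $\mathbb D_1$.

Put $\Theta(z)=M+\sum|z-\zeta|^{-1}$, summing over these zeros for all $i$ and $a$. Then $\int_{\mathbb D_1}\Theta\le CM$, and on $\mathbb D_1$ we have $|(\log F_a)^{(l)}|\le C_l\Theta^l$. Hence $|F_a^{(l)}/F_a|\le C_l\Theta^l$. Since
$$
e^{-v_i}\partial_z^le^{v_i}=\sum_a\frac{F_a^{(l)}}{F_a}\,\frac{|F_a|^2}{|F|^2},
$$
induction gives $|\partial_z^lv_i|\le C_l\Theta^l$.

By Proposition 2.1, $|W_j|^{1/d_j}\le C\Theta$ and $\|\nu\|_i\le C\Theta^C$. The first claim follows because $|W_j|^{1/d_j}$ is subharmonic. The second follows from Jensen's inequality. Q.E.D.

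### 2.4 Three standard facts

The *transport* of $Y'=Y\omega$ over $[a,b]$ is $Y(a)^{-1}Y(b)$.

**(F1)** The transport is a Lipschitz function of $\omega$ on bounded subsets of $L^1$, by Gronwall's inequality. If $\omega_N\to\omega$ weakly in $L^1$ and the $\omega_N$ are dominated by one integrable function, the transports converge. This follows from the Arzelà–Ascoli theorem applied to the integral equation.

**(F2)** (Perron.) If $\omega(\tau)\to B$ as $\tau\to\infty$, an invertible matrix solution satisfies $\tau^{-1}\log\|Y(\tau)\|\to b$, where $b$ is the largest real part of an eigenvalue of $B$.

To see this, choose a basis in which $B$ is within $\delta$ of a diagonal matrix. This gives the upper bound. Split a row solution as $y_1+y_2$, where $y_1$ belongs to the eigenvalues of real part $b$. For small $\delta$ and large $\tau$, the cone $|y_2|\le|y_1|$ is forward invariant, and in it $(\log|y_1|)'\ge b-O(\delta)$.

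**(F3)** Let holomorphic maps $F_N$ converge locally uniformly to $F$, and let $F$ be a submersion at $a$. Then for large $N$ there is $a_N$ near $a$ with $F_N(a_N)=F(a)$, and $F_N$ is a submersion at $a_N$.

## 3 Proofs of the Classification and Existence Theorems

### 3.1 Proof of Theorem 1

We omit the subscript $p$ and work in the coordinate $w=\log z=t+\mathrm i\theta$. By (5), the coefficients become $\widetilde W_j=z^{d_j}W_j+\frac14\delta_{j1}$. Constants may depend on $u$.

Let $\bar v_i(t)$ be the mean of $v_i$ over $\theta$. By (4),
$$
\bar v_i''=\frac2\pi\int_0^{2\pi}e^{u_i}d\theta,\qquad
\bar v_i'(t)=\bar v_i'(0)+\frac2\pi E_i(e^t). \tag{8}
$$
So $\bar v_i$ is convex, and
$$
-Ct\le\bar v_i(t)\le Ct\big(1+E_i(e^t)\big)\qquad(t\ge1). \tag{9}
$$
Put $E=\sum_jE_j$. The next estimate is a quantitative form of the propagation of energy along the Dynkin diagram in [16, Section 2].

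**Proposition 3.1.** *For every $i$ and $t\ge1$, we have $1+E(e^t)\le Ct^n\big(1+E_i(e^{t+2n})\big)$.*

**Proof.** Averaging $u_i\le e^{u_i}$ gives $-\sum_la_{il}\bar v_l\le\bar v_i''/4$. If $a_{ij}<0$, the lower bound in (9) then yields
$$
\bar v_j\le2\bar v_i+\tfrac14\bar v_i''+Ct .
$$
Integrate over $[t+1,t+2]$. On this interval, convexity gives $\bar v_j\ge\frac2\pi E_j(e^t)-Ct$. By (8) and (9), we obtain $1+E_j(e^t)\le Ct(1+E_i(e^{t+2}))$. Now iterate along the connected Dynkin diagram. Q.E.D.

**Proof of (a).** We have $|u_j|\le2e^{u_j}-u_j$, and $u$ and $v$ are linear functions of each other. Hence (9) gives
$$
\sum_j\int_{t-3}^{t+3}\!\int_0^{2\pi}|v_j|\le Ct\big(1+E(e^{t+3})\big).
$$
Apply Lemma 2.2 to the discs of radius $3$ centered on $\operatorname{Re}w=t$. With Proposition 3.1, this gives
$$
\max_{|z|=e^t}|\widetilde W_j|^{1/d_j}\le Ct^{n+1}\big(1+E_i(e^{t+2n+3})\big).
$$
So $\widetilde W_j$ is bounded by a fixed power of $|z|$ on a sequence of circles tending to $\infty$. By Cauchy's estimates, its Laurent series has only finitely many positive powers.

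**Proof of (b).** If $\rho=0$, the $\widetilde W_j$ are bounded. Gronwall's inequality gives $|v_i|\le Ct$. The convex function $\bar v_i$ then has bounded derivative, so $E_i$ is bounded.

Let $\rho>0$. We first find the growth of $\|\Phi\|_i$. The function $Y=\Phi e^{\rho wh_0}$ satisfies
$$
Y^{-1}Y_w=e^{\rho w}\big(\Lambda+o(1)\big)\qquad(t\to\infty).
$$
Gronwall's inequality gives $\log\|\Phi^{\pm1}\|_i\le Ce^{\rho t}$. Hence $|v_i|\le Ce^{\rho t}$, and $E(e^t)\le Ce^{\rho t}$ by convexity.

Let $\mathcal H(\varphi)=\max_\mu\operatorname{Re}(e^{\mathrm i\varphi}\mu)$, where $\mu$ runs over the eigenvalues of $\Lambda$ in the $i$-th representation. Fact (F2), in the variable $\tau=e^{\rho t}/\rho$, gives
$$
e^{-\rho t}\log\|\Phi(t+\mathrm i\theta)\|_i\longrightarrow\mathcal H(\rho\theta)/\rho .
$$
The coefficient of $p_j$ in $\Lambda$ vanishes unless $\rho d_j\in\mathbb Z$. Thus $\operatorname{Ad}(e^{-2\pi\mathrm i\rho h_0})\Lambda=e^{2\pi\mathrm i\rho}\Lambda$, and $\mathcal H$ has the period $2\pi\rho$ as well as $2\pi$.

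As in the classical case of exponential curves [1], Cauchy's perimeter formula now gives $\int_0^{2\pi}\mathcal H(\rho\theta)\,d\theta=P_i$. This number is positive because $\Lambda$ is traceless and not nilpotent. By dominated convergence,
$$
\frac1{2\pi}\int_0^{2\pi}2\log\|\Phi\|_i\,d\theta\sim\frac{P_i}{\pi\rho}e^{\rho t}. \tag{10}
$$

Next we compare this norm with $v_i$. Every weight of the $i$-th representation takes on $v$ a value $v_i+\sum l_ju_j$, with integers $l_j\ge0$. So (6) implies
$$
0\le2\log\|\Phi\|_i-v_i\le C\sum_j\log(1+e^{u_j})+2\log\|\nu\|_i .
$$
The right side has integral $O(t)$ over $[t,t+1]\times[0,2\pi]$. For the first term, use Jensen's inequality and the bound on $E$. For the second, use Lemma 2.2 with $M=Ce^{\rho t}$.

By (10), the convex functions $s\mapsto e^{-\rho t}\bar v_i(t+s)$ therefore converge in $L^1_{\rm loc}$ to $P_ie^{\rho s}/(\pi\rho)$. Convexity implies that their derivatives converge too. Thus $\bar v_i'(t)\sim P_ie^{\rho t}/\pi$, and (8) gives the claim.

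**Proof of (c).** The first statement follows from (a), (b) and Proposition 2.1. Up to left multiplication by $K$, every frame of the given oper is $e^y\Phi$ for a unique Hermitian $y$. Its monodromy $e^y\chi e^{-y}$ lies in $K$ exactly when $\chi$ commutes with $e^{2y}$, that is, when $\operatorname{Ad}\chi$ fixes $y$. Q.E.D.

### 3.2 Proof of Theorem 2

We may assume that $M=\exp(2\pi\mathrm ib_0)$, where $b_0\in\mathfrak h$ and no root takes an integer value on $b_0$. By Kostant's theorem, for $\mu\in\mathfrak h$ near $2h_0$ there are holomorphic functions $\gamma_j(\mu)$ and $B(\mu)\in G$ with
$$
f+\sum\gamma_j(\mu)p_j=\operatorname{Ad}B(\mu)\,\mu .
$$
Here $\gamma_1(2h_0)=1$, since $f+e$ is conjugate to $2h_0$.

For a large integer $N$ and $b\in\mathfrak h$ near $b_0$, put $\mu=2h_0+b/N$ and $c_j=N^{d_j}\gamma_j(\mu)$. Then $Y=\Phi N^{h_0}B(\mu)$ satisfies
$$
Y^{-1}Y_w=2Nh_0+b+\operatorname{Ad}B(\mu)^{-1}\sum_jN^{1-d_j}Q_j\,p_j .
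$$
On the segment $[0,2\pi\mathrm i]$, the last term is $O(1/N)$ and $\exp(w(2Nh_0+b))$ stays in a compact set. By (F1), the transport over this segment is $\exp(2\pi\mathrm ib)+O(1/N)$, uniformly in $b$. It is conjugate to the monodromy.

Since $M$ is regular, every $M'\in G$ near $M$ is conjugate to $\exp(2\pi\mathrm i\beta(M'))$, where $\beta$ is holomorphic and $\beta(\exp2\pi\mathrm ib)=b$. Applying $\beta$ to the transports gives holomorphic functions of $b$ that converge to the identity. By (F3), they take the value $b_0$ for all large $N$. Since $c_1\sim N^2$, this gives infinitely many $c$.

Theorem 1(c) supplies the families of solutions. The slopes do not depend on $c$, and suitable monomials in the $Q_j$ give any pair in $\mathcal E^2$.

Finally, the trace of the monodromy in the adjoint representation is an entire function of $c$. It is nonconstant by what we have just proved, and it is real whenever the monodromy is conjugate into $K$. So the latter happens only on a null set. Q.E.D.

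### 3.3 Proof of Theorem 3

We construct a quadratic differential $q$ whose horizontal segments carry the topology of $X$ and pass through many zeros. For opers with leading term $-N^2q$, the monodromy becomes, as $N\to\infty$, a product of fixed matrices and freely adjustable torus elements. We then show that these products take every value.

The differential $q$ will be a half-plane differential in the sense of Gupta [9] and Gupta–Wolf [11]. The additional point here is control of the positions of its zeros. Computing monodromy along trajectories is the WKB method; see for example [8].

Throughout, put
$$
r=2\dim\mathfrak g,\qquad D=6r\kappa=12\kappa\dim\mathfrak g,\qquad \mathcal C=\{x\in\mathbb C:\operatorname{Im}x\ge0\}/\mathbb Z .
$$

**Lemma 3.2.** *Let $0=t_1<\dots<t_D<t_{D+1}=1$. There are unique $c>0$ and $0=\theta_1<\dots<\theta_D<\theta_{D+1}=1$, depending continuously on $(t_j)$, such that*
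$$
\psi(x)=c\prod_{j=1}^D\sin\pi(x-\theta_j),\qquad H(x)=\int_0^x|\psi|
$$
*satisfy $H(\theta_j)=t_j$ for all $j$. The homeomorphism $H^{-1}$ of $\mathbb R/\mathbb Z$ extends to a quasiconformal self-map of $\mathcal C$ with dilatation bounded in terms of $D$ alone. The Beltrami coefficient of this extension at each interior point depends continuously on $(t_j)$.*

**Proof.** Since $D$ is even, $\psi$ is a real trigonometric polynomial of period $1$ and degree $D/2$. Consider the map
$$
(c,\theta_2,\dots,\theta_D)\longmapsto\Big(\int_{\theta_j}^{\theta_{j+1}}|\psi|\Big)_{j=1}^D\in\mathbb R_{>0}^D .
$$
A vector in the kernel of its differential gives a variation $\dot\psi$ that vanishes at $0$ and has integral zero over each of the $D$ intervals. Then $\dot\psi$ has $D+1$ zeros in a period, so $\dot\psi=0$ and the vector is zero.

The map is also proper: the sum of its components is comparable to $c$, and the $j$-th component is at most $c(\theta_{j+1}-\theta_j)$. Hence it is a covering of $\mathbb R_{>0}^D$, and so a diffeomorphism.

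Let $I,I'$ be adjacent intervals of length $\delta\le1$. At least half of the points $x\in I$ have distance at least $\delta/(4D)$ from every $\theta_j$ modulo $1$. For such $x$ and all $x'\in I'$, comparing factors gives $|\psi(x')|\le C_D|\psi(x)|$. Hence $\int_{I'}|\psi|\le2C_D\int_I|\psi|$. Longer intervals are handled by $H(x+1)=H(x)+1$.

So $H$ and $H^{-1}$ are quasisymmetric, with constants depending only on $D$. The Beurling–Ahlfors extension [4] of $H^{-1}$ commutes with integer translations and has bounded dilatation. Its explicit formula gives the asserted continuity. Q.E.D.

**Proposition 3.3.** *There are a holomorphic quadratic differential $q$ on $X$, with a pole of order $D+2$ at each point of $S$, and a finite graph $\Gamma\subset X$ with the following properties.*

1. *$X$ deformation retracts onto $\Gamma$. The vertices of $\Gamma$ are the zeros of $q$, and its edges are horizontal segments.*
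2. *$\Gamma$ is obtained from a tree by attaching $\kappa$ arcs at their endpoints.*
3. *Each of these arcs contains $r$ disjoint open subarcs, each of which contains a zero where the angle on its left exceeds $\pi$ and a zero where the angle on its right exceeds $\pi$.*

Angles are measured in the flat metric $|q|$. The two zeros in property 3 may coincide.

**Proof.** If $\kappa=1$, then $X=\mathbb C/\mathbb Z$, and we take $q=\sin^2(\pi Dx)\,dx^2$ and $\Gamma=\mathbb R/\mathbb Z$.

Let $\kappa\ge2$, and let $\mathcal T$ be the Teichmüller space of $X$. Let $R_D$ be the bound on Teichmüller distance given by the dilatation in Lemma 3.2. Let $\mathcal B$ be the closed ball of radius $R_D+1$ about $X$.

*Step 1: Strebel differentials.* By Strebel's theorem [19, §23], each $Y\in\mathcal T$ has a unique holomorphic quadratic differential $q_Y$ whose critical horizontal graph $\Gamma_Y$ has as complement $k$ half-infinite cylinders of circumference $1$, one at each puncture. The vertices have valence at least $3$, so $\Gamma_Y$ has at most $3(\kappa-1)$ edges.

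Parametrize the cylinder at $p$ by $\varphi_{Y,p}:\mathcal C\to Y$, with $\varphi_{Y,p}^*q_Y=dx^2$. We fix its rotation by a continuous choice of tangent direction at $p$, which is possible because $\mathcal T$ is contractible. Call $x\in\mathbb R/\mathbb Z$ a *corner* if $\varphi_{Y,p}(x)$ is a zero of $q_Y$.

These data depend continuously on $Y$, for the following reasons. Let $Y_l\to Y$. Closed geodesics of length $1$ are dense in each $Y_l$, so the flat metrics contain no large Euclidean discs. Hence the $q_{Y_l}$ stay bounded in the bundle of differentials with at most double poles. The maps $\varphi_{Y_l,p}$ are then equicontinuous. Every limit has Strebel's property, and so equals $q_Y$.

A limit of corners is a corner. Conversely, a boundary point at distance $\delta$ from all corners maps to a point at flat distance at least $\delta$ from all zeros. By Hurwitz's theorem, every corner for $Y$ is therefore a limit of corners.

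*Step 2: marked points.* By compactness, the lengths of cycles in $\Gamma_Y$ are bounded below for $Y\in\mathcal B$. Fix $\varepsilon\in(0,1)$ so small that the edges shorter than $\varepsilon$ always form a forest.

Give an edge of length $\ell$ the constant density $1/\max(\ell,\varepsilon)$. Every edge then has mass at most $1$, with equality if $\ell\ge\varepsilon$. Pulled back to the boundary of a cylinder, this measure has total mass at most $6(\kappa-1)$.

Divide that boundary into $D$ intervals of equal mass by points $0=t_1<\dots<t_D<1$. Each interval has mass less than $1/r$. The densities lie between $1$ and $1/\varepsilon$, and they converge almost everywhere when the corners converge. So the $t_j$ depend continuously on $Y$.

*Step 3: regluing.* For each $p$, let $\psi_p$ and $H_p$ be given by Lemma 3.2. Take a copy of $\mathcal C$ with the differential $\psi_p^2\,dx^2$, and attach its boundary point $x$ to $\varphi_{Y,p}(H_p(x))\in\Gamma_Y$.

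These attachments preserve length along horizontal segments. They therefore produce a Riemann surface $Y'$ with a holomorphic quadratic differential $q$. The pole at each puncture has order $D+2$, and all zeros lie on $\Gamma_Y$. At each $\theta_j$, the angle inside the cylinder is $2\pi$.

Extend the forest of short edges to a spanning tree of $\Gamma_Y$. The remaining $\kappa$ edges have mass $1$. Cut each of them into $r$ equal open subarcs. By Step 2, each subarc receives a point $t_j$ from the cylinder on its left and one from the cylinder on its right. So $(Y',q)$ has all the required properties, with $\Gamma$ equal to $\Gamma_Y$ subdivided at the new zeros.

*Step 4: the conformal structure.* The extensions of the $H_p^{-1}$ form a homeomorphism $Y\to Y'$. It is quasiconformal, because a finite union of analytic arcs is removable. It marks $Y'$ and so defines a map $\mathcal F:\mathcal B\to\mathcal T$ with
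$$
\operatorname{dist}(\mathcal F(Y),Y)\le R_D .
$$
When $Y_l\to Y$, the Beltrami coefficients converge almost everywhere and the dilatations are uniformly bounded. Hence $\mathcal F$ is continuous.

If $\mathcal T$ is a point, we are done. Otherwise $\mathcal T$ is homeomorphic to a Euclidean space in which $\mathcal B$ is a round ball, by Teichmüller's theorem. For $Y\in\partial\mathcal B$, the unique geodesic from $Y$ to $\mathcal F(Y)$ avoids $X$. So $\mathcal F|_{\partial\mathcal B}$ is homotopic to the inclusion in $\mathcal T\setminus\{X\}$. By Brouwer degree, $\mathcal F(Y)=X$ for some $Y\in\mathcal B$. Q.E.D.

Fix $q$ and $\Gamma$. Orient the edges, coherently along each of the $\kappa$ arcs. On an edge $J$, use the flat coordinate $s\in[0,\ell_J]$, so that $q=ds^2$.

**Lemma 3.4.** *To each family $a=(a_J)$ of elements of $\mathfrak g^e$, indexed by the edges, one can assign holomorphic $d_j$-differentials $\beta_j$ on $X$, linearly in $a$, with poles of order less than $d_j(D+1)$ on $S$, such that on each edge $b(s)=\sum\beta_j(s)p_j$ is integrable and*
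$$
\int_0^{\ell_J}b(s)\,ds=a_J .
$$

**Proof.** Let $Z\to\overline X$ be the double cover, possibly disconnected, on which $\phi=\sqrt q$ is a $1$-form. Let $\iota$ be its involution. Let $\hat S$ and $\hat V$ be the preimages of $S$ and of the zeros of $q$. Put $m_0=D+2+6g$.

The complex
$$
\mathcal O_Z(m_0\hat S-\hat V)\xrightarrow{\ d\ }K_Z\big((m_0+1)\hat S\big)
$$
computes the relative cohomology of $(Z\setminus\hat S,\hat V)$. If $H^1(\mathcal O_Z(m_0\hat S-\hat V))=0$, every relative class of degree one is thus represented by a section of $K_Z((m_0+1)\hat S)$. Such sections then have arbitrary integrals over the lifted edges.

To check the vanishing, note that $q$ has $z_0=4g-4+k(D+2)$ zeros, counted with multiplicity. The form $\phi$ has at most $2z_0$ zeros, and it has poles of order $D/2+1$ at the $2k$ points of $\hat S$. Also $|\hat V|\le z_0$. Hence
$$
\deg K_Z+|\hat V|\le3z_0-k(D+2)<2km_0 .
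$$
Serre duality gives the vanishing. If $Z$ is disconnected, the same inequality, halved, holds on each component.

Choose a section $\eta_j$, linearly in $a$, as follows. Over the lift of $J$ on which $\phi=ds$, its integral is the $j$-th coordinate of $a_J$. Over the other lift, its integral is $(-1)^{d_j-1}$ times that number. After averaging, we may assume $\iota^*\eta_j=(-1)^{d_j-1}\eta_j$.

Then $\beta_j=\eta_j\phi^{d_j-1}$ descends to $X$. It is holomorphic at the branch points, because upstairs it vanishes there to order at least $2(d_j-1)\ge d_j$. Its poles have order at most
$$
m_0+1+(d_j-1)(D/2+1)<d_j(D+1),
$$
since $m_0<3D/2$. Q.E.D.

Fix a holomorphic oper $(\sigma,0,\dots,0)$ on $\overline X$; one exists by uniformization. For $N>0$ consider the opers
$$
W_1=\sigma-N^2q+N\beta_1,\qquad W_j=N^{d_j-1}\beta_j\quad(j\ge2). \tag{11}
$$
They are holomorphic on $X$, and their slopes are less than $D$.

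Put $A=f-e$. This element is conjugate to $2\mathrm ih_0$ in the principal $\mathrm{PSL}_2$. So $e^{2\pi A}=1$, and the centralizer $T$ of $A$ is a maximal torus. Let $\Pi$ be the mean of $\operatorname{Ad}e^{sA}$ over $0\le s\le2\pi$. It is the projection onto $\operatorname{Lie}T$ along $[A,\mathfrak g]$. By Kostant's transversality, $\Pi:\mathfrak g^e\to\operatorname{Lie}T$ is an isomorphism.

We next describe the model at a vertex $o$ of angle $m\pi$. Choose a coordinate $z$ with $q=(m/2)^2z^{m-2}dz^2$, and put $y=N^{2/m}z$. As $N\to\infty$, the oper (11) converges, locally uniformly in $y$, to the principal $\mathrm{PSL}_2$ oper of
$$
F''+(m/2)^2y^{m-2}F=0. \tag{12}
$$
Indeed, $\sigma$ contributes $O(N^{-4/m})$. If $\beta_j$ vanishes to order $l$, it contributes $O(N^{d_j-1-2(l+d_j)/m})$. This tends to zero, because integrability of $b$ means that $l>(d_j-1)(m-2)/2-1$.

Normalize the frame of (12) to be $1$ at $y=0$. Along a horizontal ray, write it as $\Phi^0(\zeta)$ in a flat coordinate $\zeta=\pm y^{m/2}$. By (5), the coefficient of the equation is then $A+\mathrm{const}\cdot\zeta^{-2}e$. By (F1), $\Phi^0(\zeta)e^{-\zeta A}$ has a limit in $\mathrm{PSL}_2$ at the end of the ray.

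For an edge $J$ from $o$ to $o'$, let $B_J$ be this limit at $o$, where $\zeta=Ns\to+\infty$. Let $B_J'$ be the limit at $o'$, where $\zeta=N(s-\ell_J)\to-\infty$.

Let $\Phi_o$ be the frame of (11) that equals $1$ at $o$ in the coordinate $y$. Define $M_J(N,a)\in G$ by $\Phi_o=M_J\Phi_{o'}$, after continuation along $J$. The monodromy along a loop in $\Gamma$ is the ordered product of the corresponding $M_J^{\pm1}$. From now on, $N\to\infty$ along a sequence on which $N\ell_J\to0$ modulo $2\pi$ for all $J$. Such a sequence exists by Dirichlet's approximation theorem.

**Proposition 3.5.** *Locally uniformly in $a$,*
$$
M_J(N,a)\longrightarrow B_J\,\exp(\Pi a_J)\,B_J'^{-1}.
$$

**Proof.** Write both frames along $J$ in the coordinate $Ns$, and put
$$
Y(s)=\Phi_oe^{-NsA},\qquad \widetilde Y(s)=\Phi_{o'}e^{-N(s-\ell_J)A}.
$$
By (5) and (11),
$$
Y^{-1}Y_s=\operatorname{Ad}(e^{NsA})\big(b(s)+N^{-1}\sigma(s)e\big). \tag{13}
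$$
Here $\sigma(s)$ is the coefficient of $\sigma$ in the flat coordinate, so that $|\sigma(s)|\le C(s^{-2}+(\ell_J-s)^{-2})$.

Fix $L\ge1$, and put $s_1=L/N$ and $s_2=\ell_J-L/N$. If $\mathcal P$ is the transport of (13) over $[s_1,s_2]$, then
$$
M_J=Y(s_1)\,\mathcal P\,e^{N\ell_JA}\,\widetilde Y(s_2)^{-1}.
$$
On $[s_1,s_2]$, the term of (13) containing $\sigma$ has $L^1$ norm $O(1/L)$, uniformly in $N$. The other term is dominated by $C|b|$, and it converges weakly to $\Pi b$ by the Riemann–Lebesgue lemma. By (F1), every limit point of $\mathcal P$ is within $O(1/L)$ of $\exp(\Pi a_J)$.

As $N\to\infty$, the factors $Y(s_1)$ and $\widetilde Y(s_2)$ converge to the values of $\Phi^0(\zeta)e^{-\zeta A}$ at $\zeta=L$ and $\zeta=-L$ in the respective models. Now let $L\to\infty$. This proves pointwise convergence. The maps $M_J$ are holomorphic and locally uniformly bounded in $a$, so the convergence is locally uniform. Q.E.D.

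**Proposition 3.6.** *Let $J_1,\dots,J_\mu$ be the consecutive edges of one of the $\kappa$ arcs. Write $B_l=B_{J_l}$ and $B_l'=B'_{J_l}$. Then the map*
$$
T^\mu\to G,\qquad(t_1,\dots,t_\mu)\longmapsto\prod_{l=1}^\mu B_l\,t_l\,B_l'^{-1}
$$
*takes every value at some point where it is a submersion.*

**Proof.** Put
$$
C_l=\Big(\prod_{l'<l}B_{l'}B_{l'}'^{-1}\Big)B_l\in\mathrm{PSL}_2,\qquad T_l=C_lTC_l^{-1}.
$$
Up to a constant right factor, our map is the multiplication map $T_1\times\dots\times T_\mu\to G$. The subgroup $C_l\exp(\mathbb CA)C_l^{-1}$ of $T_l$ acts on the projective line of row vectors. Its two fixed points are
$$
\mathsf L_l=(1,\mathrm i)C_l^{-1},\qquad \mathsf R_l=(1,-\mathrm i)C_l^{-1}.
$$

*How the fixed points change at a vertex.* The $m$ horizontal rays of (12) bound $m$ sectors. Each sector has a unique line of decaying solutions. By the asymptotics of Hankel functions, these solutions, written in a flat coordinate, are asymptotic to multiples of $e^{\pm\mathrm i\zeta}$ up to the boundary rays. The lines of adjacent sectors differ, because the signs are opposite on the common ray.

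The rotation $y\mapsto e^{2\pi\mathrm i/m}y$ permutes these $m$ lines cyclically. It acts on the projective line of solutions as a rotation of order $m$, as one sees from initial values at $0$. Hence the $m$ lines are pairwise distinct.

Consider the vertex between $J_l$ and $J_{l+1}$. Right multiplication by $C_lB_l'^{-1}$ sends $\mathsf L_l,\mathsf R_l$ to $(1,\pm\mathrm i)B_l'^{-1}$, and it sends $\mathsf L_{l+1},\mathsf R_{l+1}$ to $(1,\pm\mathrm i)B_{l+1}^{-1}$. These are the decaying lines of the sectors immediately to the left and right of $J_l$ and $J_{l+1}$. Therefore:

- $\mathsf L_l\ne\mathsf R_{l+1}$ and $\mathsf R_l\ne\mathsf L_{l+1}$;
- $\mathsf L_l=\mathsf L_{l+1}$ only if the left angle is $\pi$;
- $\mathsf R_l=\mathsf R_{l+1}$ only if the right angle is $\pi$.

*Each subarc generates $G$.* Take the edges that meet one of the $r$ subarcs of Proposition 3.3. By the three statements above, a point fixed by all their groups $C_l\exp(\mathbb CA)C_l^{-1}$ would force all left angles, or all right angles, on the subarc to equal $\pi$. So there is no such point.

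A proper connected algebraic subgroup of $\mathrm{PSL}_2$ has a fixed point. Hence these groups generate the principal $\mathrm{PSL}_2$. The group generated by the corresponding $T_l$ therefore has a Lie algebra containing $e$ and $f$. It also contains $\mathfrak h$, which is conjugate to $\operatorname{Lie}T_l$ under $\mathrm{PSL}_2$. So it contains every $e_i$ and $f_i$, and the group is $G$.

*Counting dimensions.* The Zariski closures $\mathcal Z_l$ of $T_1\cdots T_l$ are irreducible and increase with $l$, and $\mathcal Z_lT_l=\mathcal Z_l$. Suppose that their dimension is constant over the edges meeting one subarc. Then they coincide there and are right invariant under $G$, so they equal $G$.

Let $J_{l_0}$ be the last edge meeting the first $\dim\mathfrak g$ subarcs. It follows that $T_1\cdots T_{l_0}$ is dense in $G$. Since $r=2\dim\mathfrak g$, so is $T_{l_0}\cdots T_\mu$.

By generic smoothness, each of these two product maps attains every point of a dense Zariski open set at a point of submersion. The product of two such sets is all of $G$. Merging the two factors $T_{l_0}$ proves the claim. Q.E.D.

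**Existence.** Set $a_J=0$ on the tree. Choose free generators of $\pi_1(X)$, each consisting of one of the $\kappa$ arcs and two paths in the tree. Their monodromies define holomorphic maps $\mathcal M_N$ from the space of the remaining parameters $a_J$ to $G^\kappa$.

By Proposition 3.5, the $\mathcal M_N$ converge locally uniformly. Different arcs have independent parameters, and $\exp\circ\,\Pi:\mathfrak g^e\to T$ is a covering. By Proposition 3.6, the limit therefore takes the value $\chi\in G^\kappa$ at a point where it is a submersion. By (F3), the same holds for some $\mathcal M_N$. This gives an oper with monodromy $\chi$ and all slopes less than $D$.

To prescribe the slopes, choose for each $p$ an index $j$ with $d_j\rho_p\in\mathbb Z$. By Riemann–Roch there is a $d_j$-differential whose only pole is at $p$ and has order exactly $d_j(\rho_p+1)$. Add $\delta$ times each of these differentials to the corresponding coefficient in (11).

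For small $\delta\ne0$, fact (F3) lets us adjust $a$ so that the monodromy is still $\chi$. Since $\rho_p\ge D$, the slope at $p$ is now exactly $\rho_p$. If $\chi$ takes values in $K$, Theorem 1 gives the required solution.

**The lower bound.** Let $g\ge2$, and fix exponents with $\sum\rho_p<g-1$. By Riemann–Roch, the opers with slopes at most $\rho_p$ form an affine space of dimension at most
$$
\sum_j\Big((2d_j-1)(g-1)+d_j\sum_p(\rho_p+1)\Big)\le\Big(g-1+k+\sum_p\rho_p\Big)\dim\mathfrak g<(\kappa-1)\dim\mathfrak g .
$$
The choice of a frame adds $\dim\mathfrak g$ parameters. So the monodromies of these opers form the holomorphic image in $G^\kappa$ of a manifold of smaller dimension.

Such an image lies in a countable union of locally closed complex submanifolds of positive codimension. Each of them meets the real form $K^\kappa$ in a null set. There are only finitely many choices of exponents in $\mathcal E$ with sum less than $g-1$, and this completes the proof. Q.E.D.
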